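# Stationary non-Gaussianity with pulsar timing arrays: overlap functions of every order and the signal-to-noise ratio of large arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the response of a pulsar timing array to stationary, isotropic non-Gaussianity of any order in a gravitational wave background. One closed formula gives the $N$-point overlap function for every $N$, for generic pulsar directions, and for any mixture of tensor, vector and breathing polarizations. We then obtain the optimal signal-to-noise ratio (SNR) without assuming that the background is weaker than the noise, and we derive its dependence on the number $M$ of pulsars. Existing weak-signal formulas give $\mathrm{SNR}^2\propto M^N$. For 3-point functions of tensor and breathing modes we prove that the large-$M$ law is $\mathrm{SNR}^2\propto M$, with a coefficient independent of the array geometry. For the tensor correlators of General Relativity and uniformly distributed pulsars it is $\mathrm{SNR}^2\propto M^{(N-1)/2}$. Both coefficients are found explicitly.

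## 1 Introduction

Pulsar timing arrays (PTA) now show evidence for a stochastic gravitational wave background (SGWB) [1] with the angular correlation predicted by Hellings and Downs [2]. Its origin is unknown. Different sources can produce similar spectra, so it is useful to understand what higher correlators can add.

Most forms of non-Gaussianity (nG) are erased as gravitational waves (GWs) cross the perturbed universe [3]. Powell and Tasinato [4] singled out *stationary* nG, in which the correlated waves share a direction, as a form that can survive. They computed 3-point PTA overlap functions for selected configurations and derived the optimal SNR for noise-dominated data. Their $\mathrm{SNR}^2$ is a sum over pulsar triplets, and so grows as $M^3$.

Several works have since extended this analysis. Tasinato [5], using the polarization average of Seto [6], found that the purely tensor 3-point response vanishes. Four-point functions of two pulsars appear in [5,7]. Jiménez Cruz, Sánchez and Tasinato [8] computed the overlap function of three breathing modes, with an estimator for the noise-dominated regime. The most general result we know is that of Kuntz, Smarra and Vaglio [9]: the tensor 4-point function of four arbitrary pulsars, whose full expression is supplied in a computer algebra notebook. See also [10] for trispectrum estimators at interferometers, [11] for timing residual skewness, and [12] for the limits of template-free tests.

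In this work we treat all orders at once, at any strength of the background. Section 2 specifies the correlators and their helicity structure. In Section 3 we evaluate the overlap functions in closed form by writing the pulsar response in terms of spinors. Complex coordinates on the sky were applied to the 2-point function in [13].

In Section 4 we compute the optimal SNR, including the variance due to the background itself, and prove the two laws stated in the abstract. We use the inverse-covariance weighting familiar from the cosmic microwave background [14] and the multipole expansion of the PTA response [15]. The appendices contain our conventions and the longer derivations.

## 2 Characterization of stationary correlators of any order

We expand the metric perturbation as

$$
h_{ij}(t,\vec x)=\sum_{\lambda=-2}^{2}\int_{-\infty}^{\infty} df\int d^2\hat n\; e^{2\pi i f(t-\hat n\cdot\vec x)}\,{\bf e}^{(\lambda)}_{ij}(\hat n)\,h_\lambda(f,\hat n). \tag{1}
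$$

Let the real and imaginary parts of $\vec m$ form an orthonormal basis of the plane orthogonal to $\hat n$. The tensor, vector and breathing polarizations are

$$
{\bf e}^{(2)}_{ij}=m_im_j,\qquad {\bf e}^{(1)}_{ij}=n_im_j+m_in_j,\qquad {\bf e}^{(0)}_{ij}=\delta_{ij}-n_in_j,
$$

with ${\bf e}^{(-\lambda)}=\overline{{\bf e}^{(\lambda)}}$. We omit the longitudinal scalar, whose Earth term is not integrable by itself.

Extending the Ansatz of [4], we define stationary nG by the connected correlators

$$
\Big\langle\prod_{i=1}^N h_{\lambda_i}(f_i,\hat n_i)\Big\rangle_c=\frac{1}{4\pi}\,\delta\Big(\sum_i f_i\Big)\prod_{i<N}\delta^{(2)}(\hat n_i-\hat n_N)\;B^{\boldsymbol\lambda}(\mathbf f), \tag{2}
$$

where bold symbols denote $N$-tuples. A Poisson superposition of randomly oriented plane-wave bursts has correlators of this form. Unless stated otherwise, $B^{\boldsymbol\lambda}$ is an ordinary function on the plane $\sum_i f_i=0$.

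A rotation by $\psi$ about the common direction multiplies $B^{\boldsymbol\lambda}$ by $e^{\pm i\psi\sum_i\lambda_i}$. Isotropy therefore requires

$$
B^{\boldsymbol\lambda}=0\qquad\text{unless}\qquad \lambda_1+\dots+\lambda_N=0. \tag{3}
$$

This is the content of the polarization average in [5,6,8], and we impose it from now on. In General Relativity it leaves only even $N$. For $N=3$ the allowed combinations, up to permutations and an overall sign, are

$$
(0,0,0),\qquad (2,-2,0),\qquad (1,-1,0),\qquad (2,-1,-1). \tag{4}
$$

The three-tensor and scalar-scalar-tensor cases considered in [4] thus require a background that is not isotropic.

## 3 Pulsar Timing Array overlap functions of every order

A pulsar $a$ at position $\tau_a\hat p_a$ records the redshift

$$
\sigma_a(f)=\sum_\lambda\int d^2\hat n\,F_a^{(\lambda)}\,h_\lambda(f,\hat n)\left[1-e^{-2\pi i f\tau_a(1+\hat n\cdot\hat p_a)}\right],\qquad 
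F_a^{(\lambda)}=\frac{p_a^ip_a^j\,{\bf e}^{(\lambda)}_{ij}}{2(1+\hat n\cdot\hat p_a)}. \tag{5}
$$

We define the $N$-point overlap function as

$$
\Gamma^{\boldsymbol\lambda}_{a_1\dots a_N}=\int\frac{d^2\hat n}{4\pi}\prod_{i=1}^N F^{(\lambda_i)}_{a_i}, \tag{6}
$$

and call each factor a *leg*. We first relate $\Gamma$ to the measured correlators. We then evaluate it in general, and specialize to tensor modes and to 3-point functions.

### 3.1 Earth terms and pulsar terms

Consider tensor and breathing modes, for which $|F_a^{(\lambda)}|=(1-\hat n\cdot\hat p_a)/2$. Write

$$
\Big\langle\prod_i\sigma_{a_i}(f_i)\Big\rangle_c=\delta\Big(\sum_i f_i\Big)\,\kappa_{a_1\dots a_N}(\mathbf f),
$$

and expand the product of the square brackets in (5). Each term contains a factor $e^{-2\pi i\hat n\cdot\vec k}$ with $\vec k=\sum_i f_i\vec y_i$. Here $\vec y_i=0$ for an Earth term and $\vec y_i=\tau_{a_i}\hat p_{a_i}$ for a pulsar term.

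When all distances are scaled to infinity, the Riemann–Lebesgue lemma removes every term with $\vec k\neq0$. The linear function $\vec k(\mathbf f)$ vanishes identically on the plane $\sum_i f_i=0$ only if all the $\vec y_i$ coincide. Hence, for almost all frequencies,

$$
\kappa=\sum_{\boldsymbol\lambda}B^{\boldsymbol\lambda}\left[\Gamma^{\boldsymbol\lambda}+\frac{(-1)^N}{N+1}\,\Delta\right]. \tag{7}
$$

The tensor $\Delta_{a_1\dots a_N}$ equals one when all its indices agree and zero otherwise. We have used $\Gamma^{\boldsymbol\lambda}_{a\dots a}=1/(N+1)$. The same argument applies to vector legs when the pulsar directions are distinct, since the integrand of (6) is then integrable.

Exactly monochromatic sources have their support on the exceptional frequencies. Suppose pulsar $a$ carries $n_a^\pm$ legs of frequency $\pm f$. For generic distances, $\vec k=0$ requires equally many pulsar terms of each sign at each pulsar. The overlap function is then multiplied by

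$$
\prod_a\sum_j\binom{n_a^+}{j}\binom{n_a^-}{j}=\prod_a\binom{n_a^++n_a^-}{n_a^+}.
$$

The functions (6) therefore also control the binary populations studied in [7,9].

### 3.2 A closed formula

We represent each pulsar by a unit spinor $a\in\mathbb C^2$ with $\hat p_a=a^\dagger\vec\sigma a$, where $\vec\sigma$ are the Pauli matrices. The wave is represented by a unit spinor $\xi$ with $\hat n=-\xi^\dagger\vec\sigma\xi$. Define two linear functions of $\xi$,

$$
u_a(\xi)=a^\dagger\xi,\qquad v_a(\xi)=a_0\xi_1-a_1\xi_0 .
$$

For two pulsars, $|v_a(b)|^2=1-|u_a(b)|^2=(1-\hat p_a\cdot\hat p_b)/2\equiv x_{ab}$. Appendix A gives

$$
F_a^{(2)}=\frac{u_a^2v_a}{\bar v_a},\qquad F^{(1)}_a=2u_av_a-\frac{u_a}{\bar v_a},\qquad F_a^{(0)}=u_a\bar u_a,\qquad F_a^{(-\lambda)}=\overline{F_a^{(\lambda)}}. \tag{8}
$$

Every term in (8) is a homogeneous rational function of $\xi$ times the conjugate of another. Their degrees differ by $2\lambda$ and add up to 2 or 0. By (3), the overlap function is then a finite sum of integrals

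$$
\int d\xi\;R(\xi)\,\overline{S(\xi)},
$$

where $R$ and $S$ have the *same* degree $d\ge0$, and $d\xi$ is the uniform probability measure on unit spinors. Without vector legs there is a single integral, and $d=N$.

Suppose the legs with $\lambda\neq0$ point in distinct directions. Then $R$ has at most simple poles, at the pulsars $b_j$ with $\lambda<0$. Likewise $S$ has at most simple poles, at the pulsars $a_i$ with $\lambda>0$. We now evaluate the integral for any such pair.

**Removing the poles.** Define

$$
\psi_b=\frac{u_b^{\,d+1}}{v_b},\qquad r_j=(v_{b_j}R)\big|_{\xi=b_j},\qquad s_i=(v_{a_i}S)\big|_{\xi=a_i}. \tag{9}
$$

Put $R-\sum_jr_j\psi_{b_j}$ over the denominator $\prod_jv_{b_j}$. Since $u_b(b)=1$, the numerator vanishes at each $\xi=b_j$. It is homogeneous, so it is divisible by each $v_{b_j}$. The same holds for $S$. Exact polynomial division thus defines coefficients $R_m$ and $S_m$:

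$$
R-\sum_jr_j\psi_{b_j}=\sum_{m=0}^dR_m\,\xi_0^{d-m}\xi_1^m,\qquad 
S-\sum_is_i\psi_{a_i}=\sum_{m=0}^dS_m\,\xi_0^{d-m}\xi_1^m. \tag{10}
$$

**The polynomial parts.** Set $z=\xi_1/\xi_0=\sqrt t\,e^{i\phi}$. For any two functions of degree $d$,

$$
\int d\xi\,R\bar S=\int_0^\infty\frac{dt}{(1+t)^{d+2}}\int_0^{2\pi}\frac{d\phi}{2\pi}\,R(1,z)\,\overline{S(1,z)} .
$$

The monomials $z^m$ are orthogonal, with squared norm $m!(d-m)!/(d+1)!$. For $b=(1,0)$ we have $\psi_b(1,z)=1/z$, which is orthogonal to all of them. By $SU(2)$ invariance, every $\psi_b$ is orthogonal to every polynomial of degree $d$, so there are no cross terms.

**The pole parts.** Take $b=(1,0)$ and $a=\sqrt y\,(1,z_0)$, with $y=(1+|z_0|^2)^{-1}$. Then

$$
\psi_a(1,z)=y^{d/2}\,\frac{(1+\bar z_0z)^{d+1}}{z-z_0},\qquad \overline{\psi_b(1,z)}=\frac zt .
$$

By the residue theorem, the $\phi$ average of their product is $y^{-d/2-1}/t$ for $t>|z_0|^2$, and zero otherwise. The remaining integral is

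$$
\int_{|z_0|^2}^\infty\frac{dt}{t(1+t)^{d+2}}=-\ln(1-y)-\sum_{m=1}^{d+1}\frac{y^m}{m}\;\equiv\;y^{d+2}\,\Phi_d(y). \tag{11}
$$

The function $\Phi_d(y)=\sum_{m\geq0}y^m/(m+d+2)$ is regular at $y=0$. Under $a\to e^{i\chi}a$, the function $\psi_a$ acquires the phase $e^{-i(d+2)\chi}$. For general spinors we therefore have

$$
\int d\xi\,\psi_b\bar\psi_a=(b^\dagger a)^{d+2}\,\Phi_d(1-x_{ab}).
$$

Adding the two parts gives our first main result:

$$
\boxed{\;\int d\xi\,R\bar S=\sum_{m=0}^d\frac{m!\,(d-m)!}{(d+1)!}\,R_m\bar S_m+\sum_{i,j}r_j\,\bar s_i\,(b_j^\dagger a_i)^{d+2}\,\Phi_d(1-x_{a_ib_j})\;} \tag{12}
$$

At every order the overlap functions are elementary. The only transcendental terms are single logarithms $\ln x_{ab}$, one for each pair of legs whose helicities have opposite signs. For tensor and breathing modes the integrand of (6) is bounded, so $\Gamma$ is continuous in the pulsar directions. Coincident directions are then obtained as limits of (12).

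### 3.3 Overlap functions for tensor modes

In General Relativity $N=2k$, with $\lambda=2$ at pulsars $a_1,\dots,a_k$ and $\lambda=-2$ at pulsars $b_1,\dots,b_k$. The overlap function is (12) with $d=2k$ and

$$
R=\prod_{i=1}^k\frac{u_{a_i}^2v_{a_i}}{v_{b_i}},\qquad 
r_j=\frac{\prod_iu_{a_i}(b_j)^2\,v_{a_i}(b_j)}{\prod_{l\ne j}v_{b_l}(b_j)} . \tag{13}
$$

The quantities $S$ and $s_i$ follow by exchanging $a\leftrightarrow b$. An additional breathing leg at pulsar $c$ multiplies both $R$ and $S$ by $u_c$.

The coefficient of $\ln x_{a_ib_j}$ is $-r_j\bar s_i/u_{a_i}(b_j)^{d+2}$. For $k=1$ it equals $x_{ab}$, as in the Hellings–Downs curve

$$
\mu_{ab}=\Gamma^{(2,-2)}_{ab}=\tfrac13-\tfrac16x_{ab}+x_{ab}\ln x_{ab}.
$$

For $k=2$ the coefficient of $\ln x_{a_1b_1}$ is

$$
x_{a_1b_1}\;\frac{u_{a_2}(b_1)^2\,u_{a_1}(b_2)^2}{u_{a_1}(b_1)^2}\;\frac{v_{a_2}(b_1)\,\overline{v_{b_2}(a_1)}}{v_{b_2}(b_1)\,\overline{v_{a_2}(a_1)}} .
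$$

Inserting spinors $(\cos\frac\gamma2,\,e^{i\Psi}\sin\frac\gamma2)$ reproduces the coefficient printed in eq. (20) of [9]. We are not aware of earlier results for general configurations with $k\geq3$.

### 3.4 Three-point overlap functions

Let $\Sigma=\hat p_a\cdot\hat p_b+\hat p_b\cdot\hat p_c+\hat p_c\cdot\hat p_a$, $V=\hat p_a\cdot(\hat p_b\times\hat p_c)$ and $x=x_{ab}$. Three breathing modes give $\Gamma^{(0,0,0)}_{abc}=(3+\Sigma)/24$, which agrees with [8] up to normalization. The tensor-tensor-scalar function is

$$
\Gamma^{(2,-2,0)}_{abc}=\frac{2-x}{12}+\frac{1+6x}{24}\,(\hat p_a+\hat p_b)\cdot\hat p_c-\frac{iV}{6}+\frac{1+\Sigma-iV}{4(1-x)}\,x\ln x . \tag{14}
$$

Appendix B gives a direct derivation. Since $F^{(0)}$ is linear in $\hat n$, eq. (14) combines $\mu_{ab}$ with the known overlap functions for dipolar intensity and circular polarization [16].

The last combination in (4) has no scalar leg, yet its overlap function does not vanish. To see this, take $\hat p_b=-\hat p_a$. The integrand is then bounded by $1/|v_c|$, which is uniformly integrable, so we may let $\hat p_c\to\hat p_b$ inside the integral:

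$$
\Gamma^{(2,-1,-1)}_{abc}\longrightarrow\int d\xi\,|v_a|^2\left(|u_a|^2-|v_a|^2\right)^2=\frac16 .
$$

This qualifies the conclusion of [8] that a stationary isotropic bispectrum requires a scalar mode. A tensor mode correlated with two vector modes also produces one.

## 4 The optimal signal-to-noise ratio at any strength of the background

We now combine the outputs $s_a=\sigma_a+n_a$ of $M$ pulsars, under the following assumptions.

- The background contains tensor and breathing modes, with known spectra $P_T=B^{(2,-2)}+B^{(-2,2)}$ and $P_S=B^{(0,0)}$. We also write $P_{\pm2}=P_T$ and $P_0=P_S$.
- The noise is Gaussian and independent between pulsars, with a common spectrum $S_n(f)\ge0$. It need not dominate.
- As in [4], we take the limits of distant pulsars and long observation time $T$, and we ignore the timing model fit. These limits are taken before $M\to\infty$.
- We use a bounded frequency band. On it $B^{\boldsymbol\lambda}$ and $S_n$ are bounded, and the spectra of the modes present are bounded away from zero.

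By (7) with $N=2$, the covariance matrix of the data is

$$
C=G+D\,\mathbb 1,\qquad G_{ab}=P_T\,\mu_{ab}+P_S\,\frac{3+\hat p_a\cdot\hat p_b}{12},\qquad D=S_n+\frac{P_T+P_S}{3}. \tag{15}
$$

The pulsar terms ensure that $P_T/D\le3$, even without noise.

We use discrete Fourier modes, $f\in\mathbb Z/T$, normalized so that their covariance is $C(f)$. The estimator is

$$
\mathcal Y=\sum_{f_1+\dots+f_N=0}\ \sum_{a_1\dots a_N}\bar Q_{a_1\dots a_N}(\mathbf f)\,:\!s_{a_1}(f_1)\cdots s_{a_N}(f_N)\!:
$$

The filter $Q$ is symmetric under permutations of the legs, and the colons denote Wick ordering with respect to $C$. The SNR is the mean of $\mathcal Y$ divided by its standard deviation for a *Gaussian background with the same spectrum*. This is the appropriate null hypothesis once a background has been detected.

**The signal.** The mean of the Wick product is a sum over partitions into connected correlators with at least three legs each. Hence

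$$
\langle\mathcal Y\rangle=T^{1-N/2}\sum_{\mathbf f}Q^\dagger\kappa .
$$

This is exact for $N\le5$. For larger $N$ it holds to first order in the nG, and we take it as the definition of the signal.

**The noise.** Wick's theorem gives the variance $N!\sum_{\mathbf f}Q^\dagger\mathbf CQ$, where $\mathbf C=C(f_1)\otimes\dots\otimes C(f_N)$.

By the Cauchy–Schwarz inequality the best filter is $Q=\mathbf C^{-1}\kappa$, and

$$
\mathrm{SNR}^2=\frac{T}{N!}\int df_1\cdots df_{N-1}\,\|\kappa\|^2,\qquad \|\kappa\|^2\equiv\kappa^\dagger\mathbf C^{-1}\kappa . \tag{16}
$$

Equations (7), (12) and (16) give the SNR of any array, with no sky integral left to perform.

Replacing $C$ by $S_n\mathbb 1$ yields a sum of squared overlap functions as in [4], which grows as $M^N$. That replacement requires all eigenvalues of $G$ to be small compared with $S_n$. The largest eigenvalue is of order $M$, so the condition fails in a large enough array, however weak the background is in each pulsar.

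### 4.1 Counting the signal-dominated modes

The Legendre coefficients of $\mu$ are $(2l+1)\alpha_l^2$ for $l\geq2$ (see [15] and Appendix A), where

$$
\alpha_l^2=\frac{(l-2)!}{(l+2)!},\qquad \sum_{l>L}(2l+1)\,\alpha_l^2=\frac1{L(L+2)}. \tag{17}
$$

The sum telescopes. The breathing mode contributes only to $l=0,1$.

Define $H=GC^{-1}$, so that $0\le H\le1$ and $C^{-1}=(1-H)/D$. Its trace counts the signal-dominated modes; see [17] for such counts in real arrays. The multipoles $l\le L$ contribute to $G$ a matrix of rank at most $(L+1)^2$. The others contribute a positive matrix of trace $MP_T/[L(L+2)]$. Weyl's eigenvalue inequality then gives, for *any* array,

$$
\operatorname{Tr}H\le\nu\equiv\min_{L\ge1}\left[(L+1)^2+\frac{3M}{L(L+2)}\right]\le12\sqrt M . \tag{18}
$$

The last bound follows by taking $L=\lceil M^{1/4}\rceil$.

We also need the kernels

$$
K^{\lambda\lambda'}(\xi,\xi')=\sqrt{P_\lambda P_{\lambda'}}\,\sum_{a,b}\overline{F_a^{(\lambda)}(\xi)}\;C^{-1}_{ab}\;F_b^{(\lambda')}(\xi').
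$$

With a subscript $i$ denoting evaluation at $f_i$, eq. (6) implies

$$
\Gamma^{\boldsymbol\lambda\dagger}\mathbf C^{-1}\Gamma^{\boldsymbol\lambda'}=\int d\xi\,d\xi'\prod_{i=1}^N\frac{K_i^{\lambda_i\lambda_i'}(\xi,\xi')}{\sqrt{P_{\lambda_i}(f_i)P_{\lambda'_i}(f_i)}} . \tag{19}
$$

Since $0\leq P_\lambda\Gamma^{(\lambda,-\lambda)}\le G$ as matrices,

$$
\int d\xi\,d\xi'\,|K^{\lambda\lambda}|^2=\operatorname{Tr}\left[\big(C^{-1}P_\lambda\Gamma^{(\lambda,-\lambda)}\big)^2\right]\le\operatorname{Tr}H\le\nu . \tag{20}
$$

### 4.2 Three-point functions

We now show that for $N=3$ the squared SNR grows linearly with $M$, whatever the pulsar directions. We estimate the two parts of (7) separately.

**The Earth terms.** Write $F_a^{(0)}=\sum_kE_{ak}\,e_k(\xi)$ with $e=(1,\sqrt3\,\hat n)$. These four functions are orthonormal, so $C\ge P_SEE^T$ and hence $P_SE^TC^{-1}E\le1$. It follows that $|K^{00}|\le|e|^2=4$.

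Without vector modes, every combination in (4) has a breathing leg. We apply this bound to that leg in (19). For the other two we use (20) and Cauchy–Schwarz, obtaining

$$
\|\Gamma^{\boldsymbol\lambda}\|^2\le\frac{4\nu}{\prod_iP_{\lambda_i}(f_i)} . \tag{21}
$$

**The pulsar terms.** We have

$$
D_1D_2D_3\,\|\Delta\|^2=\sum_{a,b}\prod_{i=1}^3(1-H_i)_{ab}.
$$

This is at most $M$, because $C^{-1}\le1/D$. The terms with $a=b$ add up to at least $M-\sum_i\operatorname{Tr}H_i$. The others are bounded in modulus by $\sum_{a,b}|H_{1,ab}||H_{2,ab}|\le\nu$. Therefore

$$
M-4\nu\;\le\;D_1D_2D_3\,\|\Delta\|^2\;\le\;M . \tag{22}
$$

Combining (21) and (22) with the triangle inequality gives our second main result:

$$
\boxed{\;\mathrm{SNR}^2=\frac{M\,T}{96}\int df_1\,df_2\,\frac{\big|\sum_{\boldsymbol\lambda}B^{\boldsymbol\lambda}(\mathbf f)\big|^2}{D(f_1)D(f_2)D(f_3)}+O(TM^{3/4})\;} \tag{23}
$$

The error is uniform over all arrangements of the pulsars. If the sum over polarizations vanishes, (21) shows that $\mathrm{SNR}^2=O(T\sqrt M)$.

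The leading term comes entirely from the pulsar terms. In a single pulsar the Earth and pulsar bispectra cancel, as (7) shows. A large array measures the Earth term and subtracts it, after which each pulsar supplies its own sample of the GW field. Allen and Romano [18] identified the analogous role of pulsar terms in measuring the GW power.

### 4.3 Tensor correlators

Now let $P_S=0$, and let $N\ge4$ be even. Draw the pulsar directions independently and uniformly on the sky. Here the Earth terms dominate, because the array resolves multipoles up to $l\sim M^{1/4}$ and a collinear correlator couples all of them.

In Appendix C we prove our third main result:

$$
\boxed{\;\frac{\mathrm{SNR}^2}{M^{(N-1)/2}}\;\longrightarrow\;\frac{T}{N!}\int df_1\cdots df_{N-1}\,\mathcal J(\mathbf f)\;} \tag{24}
$$

as $M\to\infty$. The convergence is in mean over the pulsar directions, and

$$
\mathcal J=\frac1{\pi^{N-1}}\int\prod_{i=1}^N\frac{d^2q_i}{P_T(f_i)+D(f_i)\,q_i^4}\;\delta^{(2)}\Big(\sum_i\vec q_i\Big)\,\Big|\sum_{\boldsymbol\lambda}B^{\boldsymbol\lambda}\,e^{i\sum_j\lambda_j\phi_j}\Big|^2 . \tag{25}
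$$

Here $\phi_j$ is the polar angle of the planar vector $\vec q_j$.

The exponent in (24) is sharp. The angles $(\phi_1,\dots,\phi_N)$ of closed polygons fill an open set, and a nonzero trigonometric polynomial cannot vanish on an open set. Hence $\mathcal J>0$ whenever some $B^{\boldsymbol\lambda}\ne0$.

| Correlator | Weak-signal formula | Large-array law | Dominant terms |
|---|---|---|---|
| $N=3$, tensor and breathing | $M^3$ | $M$ | pulsar |
| $N=4$, tensor | $M^4$ | $M^{3/2}$ | Earth |
| even $N\geq4$, tensor | $M^N$ | $M^{(N-1)/2}$ | Earth |

*Table 1: Growth of $\mathrm{SNR}^2$ with the number of pulsars.*

The weighting by $\mathbf C^{-1}$ is needed to achieve this growth. Suppose one uses the weak-signal filter $Q\propto\sum_{\boldsymbol\lambda}B^{\boldsymbol\lambda}\Gamma^{\boldsymbol\lambda}$ on a uniformly distributed array. Its entries are bounded, so the signal is $O(M^N)$. Its variance is at least the value obtained by replacing $C$ with $G$. By the law of large numbers, this value divided by $M^{2N}$ has a limit. The limit is positive for a nonzero filter, because $\Gamma$ contains only multipoles in which $G$ has power. The SNR of the weak-signal filter therefore stays bounded as $M\to\infty$.

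## 5 Conclusions

Equation (12) extends the Hellings–Downs curve, and the 3- and 4-point results of [4,5,8,9], to every order and to mixed polarizations. It also covers a tensor-vector-vector bispectrum, which gives a PTA response without any scalar mode.

Equations (23) and (24) determine how much is gained by adding pulsars. The optimal SNR grows without bound, but far more slowly than weak-signal formulas suggest. The amplitude of nG that gives unit SNR falls as $M^{-1/2}$ for the bispectrum and as $M^{-3/4}$ for the tensor trispectrum.

These laws are asymptotic. For $M=100$ one has $\nu=36$, which is not small compared with $M$, so forecasts for present arrays should use (16) directly. Our SNR assumes a template and known spectra, unlike the tests of [12], and converting it to a significance requires the distribution of $\mathcal Y$. The scaling laws do not cover vector modes or exactly monochromatic sources, although the overlap functions of Section 3 apply to both.

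## A Conventions for spinors and multipoles

Let $\tilde\xi=(-\bar\xi_1,\bar\xi_0)$ and choose $\vec m=-\tilde\xi^\dagger\vec\sigma\xi$. For $\xi=(1,0)$ this gives $\hat n=-\hat z$ and $\vec m=-(\hat x+i\hat y)$. Every other frame is obtained from this one by the rotation $g_\xi$ associated with $\xi$. Using $aa^\dagger=(1+\hat p_a\cdot\vec\sigma)/2$ and $\tilde\xi^\dagger a=-v_a$, we find

$$
1-\hat n\cdot\hat p_a=2|u_a|^2,\qquad 1+\hat n\cdot\hat p_a=2|v_a|^2,\qquad \vec m\cdot\hat p_a=2u_av_a .
$$

Substitution in (5) gives (8).

For $\xi=(1,0)$ and a pulsar at polar angles $(\theta,\phi)$, we have $F^{(\pm2)}=\frac12(1+\cos\theta)e^{\pm2i\phi}$. We normalize the spherical harmonics to unit mean square. In terms of Legendre polynomials $\mathsf P_l$,

$$
Y_{l,\pm2}=\sqrt{2l+1}\,\alpha_l\sin^2\theta\;\mathsf P_l''(\cos\theta)\,e^{\pm2i\phi}.
$$

Two integrations by parts give $\int_{-1}^1(1+c)(1-c^2)\mathsf P_l''(c)\,dc=4$ for $l\geq2$. The coefficient of $Y_{l,\pm2}$ in $F^{(\pm2)}$ is therefore $\sqrt{2l+1}\,\alpha_l$. After a rotation, for $\lambda=\pm2$,

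$$
F^{(\lambda)}_a(\xi)=\sum_{l\ge2,\,m}\alpha_l\,Y_{lm}(\hat p_a)\,\eta^\lambda_{lm}(\xi),\qquad \eta^\lambda_{lm}=\sqrt{2l+1}\;\mathcal D^l_{m\lambda}(g_\xi), \tag{26}
$$

where $\mathcal D^l$ are the Wigner matrices. The functions $\eta^\lambda_{lm}$ are orthonormal with respect to $d\xi$, and $\sum_m|\eta^\lambda_{lm}|^2=2l+1$.

## B The tensor-tensor-scalar overlap function

Put $\hat\Omega=-\hat n$ and $\Pi=F_a^{(2)}F_b^{(-2)}$. Reflection in the plane of the two pulsars conjugates $\Pi$. So does the rotation by $\pi$ that exchanges them. Hence

$$
\int d\xi\;\hat\Omega\,\Pi=g_1(\hat p_a+\hat p_b)+ig_2\,\hat p_a\times\hat p_b
$$

with real $g_1$ and $g_2$. Take $a=(1,0)$ and $b=(\sqrt y,\sqrt x)$, with $y=1-x$. With $z$ and $t$ as in Section 3.2, set $w=1/(1+t)$, which is uniform on $[0,1]$. Then $\Omega_z=2w-1$, $\Omega_x+i\Omega_y=2wz$, and

$$
\bar\Pi=\frac{w^2t}{z}\,\frac{(\sqrt y+\sqrt x\,z)^2(\sqrt y\,z-\sqrt x)}{\sqrt y\,t-\sqrt x\,z}.
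$$

Expanding the denominator on the circle $|z|^2=t$ gives the following averages over $\phi$.

| Average of | $w<y$ | $w>y$ |
|---|---|---|
| $\bar\Pi$ | $(y-2x)w^2-xw^3/(1-w)$ | $(x-2y)w(1-w)-y(1-w)^2$ |
| $wz\bar\Pi/\sqrt{xy}$ | $-w^3$ | $(1-w)\,[w(1+w)-y/x]$ |

The first row, integrated against $2w-1$, equals $2yg_1$. The integral of the second row equals $g_1+g_2$. We obtain

$$
g_1=\frac1{12}+\frac x2+\frac{x\ln x}{2y},\qquad g_2=-\frac13-\frac{x\ln x}{2y}.
$$

Using $F_c^{(0)}=(1+\hat\Omega\cdot\hat p_c)/2$ gives (14).

## C The large-array limit for tensor modes

We prove (24) by replacing the kernels in (19) with those of a continuous distribution of pulsars, and then taking a small-angle limit. We write $P=P_T$, and $\mathbb E$ denotes the average over pulsar directions. All bounds are uniform over the frequency band.

**Comparison with a continuous array.** Define the operator $A_{a,lm}=\sqrt{P/D}\,\alpha_lY_{lm}(\hat p_a)$, so that $C=D(1+AA^\dagger)$. Let

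$$
Z=A^\dagger A,\qquad Z_0=\mathbb EZ,\qquad W=1-(1+Z)^{-1},\qquad W_0=1-(1+Z_0)^{-1}.
$$

The operator $W_0$ is diagonal, with entries

$$
w_l=\frac{MP\alpha_l^2}{D+MP\alpha_l^2}.
$$

We have $\operatorname{Tr}W=\operatorname{Tr}H\le\nu$, and (17) gives $\operatorname{Tr}W_0\le\nu$. By (26), $K^{\lambda\lambda'}=\eta^\lambda(\xi)^\dagger W\eta^{\lambda'}(\xi')$. Replacing $W$ by $W_0$ defines

$$
K_0^{\lambda\lambda'}=\sum_l(2l+1)\,w_l\,\mathcal D^l_{\lambda\lambda'}(g_\xi^{-1}g_{\xi'}). \tag{27}
$$

The $L^2$ distance between the two kernels is the Hilbert–Schmidt norm $\|W-W_0\|_{\rm HS}$.

As in the theory of kernel ridge regression [19], we measure the fluctuation of $Z$ relative to $1+Z_0$. Set $J=(1+Z_0)^{-1/2}$ and $X=J(Z-Z_0)J$. The operator $JZJ$ is a sum of $M$ independent rank-one operators. By the addition theorem, each has norm $\operatorname{Tr}W_0/M$. Hence

$$
\mathbb E\|X\|_{\rm HS}^2\le\nu^2/M\le144 .
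$$

Next, $W-W_0=JX(1+X)^{-1}J$. Split this operator according to whether the eigenvalues of $X$ are at least $-\frac12$ or below $-\frac12$.

- The first part has operator norm at most 1 and Hilbert–Schmidt norm at most $2\|X\|_{\rm HS}$.
- The second part has rank at most $4\|X\|^2_{\rm HS}$. Its operator norm is at most 2, because that of $W-W_0$ is at most 1.

It follows that $\|W-W_0\|_{\rm HS}\le6\|X\|_{\rm HS}$. Let $\|\cdot\|_p$ be the $L^p$ norm over $\xi$, $\xi'$ and the pulsar directions. We have shown that

$$
\|K-K_0\|_2=O(1),\qquad \|K\|_2,\ \|K_0\|_2\le\sqrt\nu=O(M^{1/4}). \tag{28}
$$

**Higher moments.** For any vectors $y$ and $h$,

$$
y^\dagger(1+AA^\dagger)^{-1}y\le|h|^2+|y-Ah|^2,
$$

since the left side is the minimum of the right side over $h$. Choose $y_a=\sqrt{P/D}\,F_a^{(\lambda)}(\xi)$. Let $h$ be $\eta^\lambda(\xi)$ truncated at $L=\lceil M^{1/4}\rceil$. Then

$$
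K^{\lambda\lambda}(\xi,\xi)\le(L+1)^2+3\sum_a\epsilon_a,
$$

where $\epsilon_a$ is the squared modulus of the part of (26) with $l>L$.

At fixed $\xi$ the $\epsilon_a$ are independent. By (17) their mean is at most $M^{-1/2}$. They are bounded by $(L+2)^2=O(\sqrt M)$, as follows from $|F|\le1$ and Cauchy–Schwarz applied to the truncated sum. Thus $M\,\mathbb E\epsilon_a^j=O(M^{j/2})$ for every $j\geq1$. Expanding the power gives $\mathbb E(\sum_a\epsilon_a)^p=O(M^{p/2})$ for every integer $p\geq1$.

We also have $|K^{\lambda\lambda'}(\xi,\xi')|^2\le K^{\lambda\lambda}(\xi,\xi)K^{\lambda'\lambda'}(\xi',\xi')$ and $|K_0|\le\nu$. Both kernels are therefore $O(M^{1/2})$ in $L^{2N}$. Interpolating between this bound and (28), both are $o(M^{1/2})$ in $L^{2N-2}$.

Now replace the factors in (19) one at a time. Hölder's inequality, with exponent 2 for the difference and $2N-2$ for the other $N-1$ factors, gives

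$$
\Big\|\prod_iK_i-\prod_iK_{0,i}\Big\|_1=o\big(M^{(N-1)/2}\big). \tag{29}
$$

**The small-angle limit.** Write (27) in Euler angles. By (3), the azimuthal phases cancel in the product of kernels. This leaves the reduced Wigner functions $d^l_{\lambda\lambda'}(\theta)$ and the measure $\frac12\sin\theta\,d\theta$. Setting $r=2M^{1/4}\sin(\theta/2)$ turns the measure into $r\,dr/(2\sqrt M)$. We extend all functions by zero for $r>2M^{1/4}$.

In terms of Jacobi polynomials,

$$
d^l_{\pm2,\pm2}=\cos^4\tfrac\theta2\;\mathsf P^{(0,4)}_{l-2}(\cos\theta),\qquad d^l_{\pm2,\mp2}=\sin^4\tfrac\theta2\;\mathsf P_{l-2}^{(4,0)}(\cos\theta).
$$

The Mehler–Heine formula [20] states that $n^{-\alpha}\mathsf P_n^{(\alpha,\beta)}(\cos\frac zn)\to(z/2)^{-\alpha}J_\alpha(z)$, uniformly for bounded $z$. Hence $d^l_{\lambda\lambda'}\to J_{|\lambda-\lambda'|}(qr)$ when $l/M^{1/4}\to q$. Moreover $|d^l_{\lambda\lambda'}|\le1$ and $w_l\le\min(1,3M/l^4)$. Dominated convergence gives

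$$
\frac1{\sqrt M}\sum_l(2l+1)\,w_l\,d^l_{\lambda\lambda'}\longrightarrow k^{\lambda\lambda'}(r)=\int_0^\infty2q\,dq\;w(q)\,J_{|\lambda-\lambda'|}(qr),\qquad w(q)=\frac{P}{P+Dq^4}. \tag{30}
$$

The left side is uniformly bounded. Its squared norm in $L^2(r\,dr)$ is $2M^{-1/2}\sum_l(2l+1)w_l^2$, which tends to $4\int q\,w^2dq$. By the Plancherel theorem for Hankel transforms, this is the squared norm of $k^{\lambda\lambda'}$. Pointwise convergence together with convergence of norms implies convergence in $L^2$. We may therefore pass to the limit in the product:

$$
M^{-(N-1)/2}\int d\xi\,d\xi'\prod_iK_{0,i}\longrightarrow\frac1{4\pi}\int d^2r\,\prod_ik_i^{\lambda_i\lambda_i'}(r). \tag{31}
$$

Since $\lambda'-\lambda\in\{0,\pm4\}$,

$$
k^{\lambda\lambda'}(r)\,e^{i(\lambda'-\lambda)\phi_r}=\frac1\pi\int d^2q\;w(q)\,e^{i(\lambda'-\lambda)\phi_q}\,e^{i\vec q\cdot\vec r}.
$$

The phases on the left cancel in the product (31), and the integral over $\vec r$ produces $(2\pi)^2\delta^{(2)}(\sum_i\vec q_i)$. Multiplying by $\bar B^{\boldsymbol\lambda}B^{\boldsymbol\lambda'}/\prod_iP(f_i)$ and summing over helicities gives (25).

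Finally, the pulsar term in (7) has squared norm $O(M)$, because $C^{-1}\le1/D$. For $N\geq4$, both this term and its cross term with the Earth part are $o(M^{(N-1)/2})$ in mean. Dominated convergence over the frequency band completes the proof of (24).
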